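\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\SAC}{\mathsf{SAC}}
\newcommand{\Logspace}{\mathsf{L}}
\newcommand{\BPL}{\mathsf{BPL}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof of High Precision Approximation of\\ $\#$SAC$^1$ Functions in Logspace Uniform AC$^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng, Huang, and Wu (2026) that logspace-uniform $\AC^1$ circuits approximate $\#\SAC^1$ functions with multiplicative error $2^{-\poly\log n}$. The proof gives both of their depth bounds, for every polynomially bounded arithmetic depth $K$ and error $2^{-t}$ with $t$ polynomially bounded. It also lowers the first bound from $O(K+t)$ to $O(K+t/\log\log n)$.

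There are two simplifications.
\begin{itemize}
\item Their correction of errors across layers is replaced by a pipeline. Each gate hands its value to the next layer in nonnegative pieces, and the error analysis is one geometric series.
\item Their Newton iteration is compared entrywise with one fixed matrix. It can then be run directly in floating point, with no rescaling of the circuit, damping, or sign conditions on residuals.
\end{itemize}
Apart from textbook integer arithmetic, we use only the approximate counting circuits of Cheng and Wang (CCC'24), on which the original proof also relies.
\end{abstract}

\section{Introduction}

Vinay~\cite{Vin91} showed that counting the accepting paths of a polynomial-time, logspace auxiliary pushdown machine is captured by the following model.

\begin{definition}[Positive Semi-Unbounded Arithmetic Circuit \cite{Vin91,AJMV98}]
Such a circuit computes over $\mathbb N$. Its sources are Boolean literals $x_j,\bar x_j$ and the constants $0,1$. Every other gate is a sum of any number of gates or a product of two gates. Logspace-uniform families of polynomial size and depth $O(\log n)$ define the class $\#\SAC^1$.
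\end{definition}

These functions are exactly computable in $\mathsf{TC}^1$~\cite{AJMV98}. Without threshold gates, however, one exact sum already costs depth about $\log n/\log\log n$, so evaluating the layers one after another does not give an $\AC^1$ circuit. Cheng and Wang~\cite{CW24} overcame this obstacle for powers of substochastic matrices and proved $\BPL\subseteq\Logspace\text{-}\AC^1$. They combined precision boosting with an extension of Ajtai's approximate counting~\cite{Ajt93}. Cheng, Huang, and Wu~\cite{CHW26} then proved that every $\#\SAC^1$ function can be approximated in $\Logspace$-uniform $\AC^1$ with multiplicative error $2^{-\poly\log n}$.

The proof in~\cite{CHW26}, which is the only one we know, has two stages. The first expands the circuit to first order over a window of layers and transports the observed errors by products of Jacobians. A separate evaluator for shallow circuits computes the positive and negative parts of this correction, inside a recursion on layer and precision. The second stage is a Newton iteration in exact arithmetic. To set it up, the circuit is rescaled and its coefficients are truncated, and the starting vector and starting inverse are perturbed so that their residuals are nonnegative. In this work we replace the first stage and remove all of this preparation from the second.

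\subsection{Our Results}

Throughout, $K=K(n)$ and $t=t(n)$ are positive integers, polynomially bounded and computable from $1^n$ in logspace. The functions $F_n:\{0,1\}^n\to\mathbb N$ are computed by $\Logspace$-uniform positive semi-unbounded arithmetic circuits of polynomial size and depth at most $K$. A \emph{$t$-approximator} for $(F_n)$ is a $\Logspace$-uniform family of polynomial-size Boolean $\AC$ circuits whose output $\widetilde F_n(x)$ satisfies
\[
(1-2^{-t})F_n(x)\le\widetilde F_n(x)\le F_n(x)\qquad\text{for all }x\in\{0,1\}^n
\]
and is written in floating point, with $t+2$ significand bits and $O(K+\log n)$ exponent bits.

\begin{restatable}[Multiplicative Approximation]{theorem}{thmlow}\label{thm:low}
$(F_n)$ has a $t$-approximator of depth
\[
O\left(K+\frac{t}{\log\log n}\right).
\]
\end{restatable}

\begin{restatable}[High-Precision Approximation]{theorem}{thmhigh}\label{thm:high}
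$(F_n)$ has a $t$-approximator of depth
\[
O\left(K+\frac{\log n}{\log\log n}\log\left(2+\frac tK\right)\right).
\]
\end{restatable}

Theorem~\ref{thm:low} strengthens \cite[Theorem~1.4]{CHW26}, whose depth is $O(K+t)$. Theorem~\ref{thm:high} is \cite[Theorem~1.5]{CHW26}. For $K=\Theta(\log n)$ it gives their headline result.

\begin{corollary}
If $t\le\poly\log n$, then every $\#\SAC^1$ function has a $t$-approximator in $\Logspace$-uniform $\AC^1$.
\end{corollary}

The applications in~\cite{CHW26} to probabilistic pushdown machines and to read-$k$ random tapes are reductions to this corollary, and we do not repeat them. Theorem~\ref{thm:low} alone suffices when $t=O(\log n\log\log n)$. In particular it suffices for the bounded-error containments, including $\BPL\subseteq\Logspace\text{-}\AC^1$.

\subsection{Technical Overview}

\paragraph{Pipelining the layers.}
Approximate counting finds $k$ leading digits of a nonnegative sum in depth $O(k)$, where digits are in base $\beta\approx\log n$. So a sum can be released as a sequence of nonnegative \emph{packets}, the $k$th after $k$ time steps. A gate need not wait for its inputs to finish. At each time $r$ it forms a \emph{batch} from the terms that have just become available and starts releasing that batch, while all earlier batches continue in parallel. Up to a factor that depends on the layer, batch $r$ is at most a $\beta^{-r}$ fraction of the gate's value. For the gate to have error about $\beta^{-s}$ at time $s$, this batch needs only about $s-r$ correct digits, and it has had $s-r$ steps to produce them. Each layer therefore delays the computation by a constant.

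Overlapping dependent operations by sending leading digits first is the principle of on-line arithmetic~\cite{TE77}. Approximating the smaller terms of a telescoping sum more crudely is familiar from error reduction for branching programs~\cite{BCG20}. Our contribution is a version for unbounded fan-in in which all pieces are nonnegative, so that approximate counting applies to every batch.

\paragraph{Doubling the precision.}
The vector $X$ of gate values solves a quadratic system $X=\Phi(X)$. Like~\cite{CHW26}, we refine an approximate solution $y$ and an approximate inverse $R$ together. The update is the same as theirs. It is the inversion-free Newton method of Ulm~\cite{Ulm67}; see also~\cite{Hal75}. What changes is the analysis. We compare $R$ entry by entry with the fixed matrix $G=(I-D\Phi(X))^{-1}$, which satisfies $G^2\le(K+1)G$. Entrywise relative error is what floating-point arithmetic controls, so rounding adds just one term to the estimate. Moreover, $G$ is itself computed by a positive circuit of depth $O(K)$, so Theorem~\ref{thm:low} supplies both starting values.

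\section{Preliminaries}

\paragraph{Notation.}
Logarithms are binary, and we assume $n\ge4$. Absolute values and inequalities of vectors and matrices are taken entry by entry. An $\AC$ circuit has NOT gates and AND and OR gates of unbounded fan-in. A task is \emph{computable in depth $D$} if it has polynomial-size $\AC$ circuits of depth $D$ that a logspace machine prints from $1^n$ and the parameters of the task (number of operands, field lengths, accuracy). All such parameters are bounded by fixed polynomials in $n$, on which hidden constants may depend.

\subsection{Layered Arithmetic Circuits}

We may assume that the gates lie in layers $0,\dots,K$, that layer $0$ consists of literals and constants, and that each gate $v$ in a layer $i\ge1$ has the value
\begin{equation}\label{eq:gate}
X_v=\sum_{(u,w)\in E_v}X_uX_w ,
\end{equation}
where $E_v$ is a list, possibly with repetitions, of pairs of gates in layer $i-1$.

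To reach this form, add a constant gate $\mathbf 1$. Write a sum as $\sum_u X_uX_{\mathbf 1}$ and a source $v$ as $X_vX_{\mathbf 1}$. Take $K+1$ copies of the gate set, and let each copy read from the previous one. In copy $0$ the sources have their given values and all other gates are $0$. By induction, a gate of depth at most $i$ has its correct value in copy $i$. The construction is logspace and has polynomial size. We write $o$ for the output gate in layer $K$, so that $X_o=F_n(x)$.

\subsection{Floating-Point Arithmetic}

A \emph{$p$-bit float} is a number $M2^e$, stored as an integer significand $0\le M<2^p$ and a signed binary exponent $e$. Both fields have polynomial length. Floats are always nonnegative. Conversion to the normalized format of~\cite{CHW26} takes constant depth. We use two lemmas, which are proved in Section~\ref{sec:numerical}.

\begin{restatable}[Elementary Operations]{lemma}{lemelem}\label{lem:elem}
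The following are computable in constant depth on $p$-bit floats:
\begin{enumerate}
\item the maximum of a list, and the product of a float with $2^{-q}$;
\item truncation to the leading $q$ bits, which loses at most a $2^{1-q}$ fraction of the value;
\item the exact difference $A-B$, as a $(p+\rho)$-bit float, provided that $B=0$ or $B\le A\le2^\rho B$.
\end{enumerate}
\end{restatable}

\begin{restatable}[Sums of Products]{lemma}{lemsum}\label{lem:sum}
Let $S$ be a sum of polynomially many terms, each a product of at most three floats. For $1\le q\le\poly(n)$, a $(q+2)$-bit float in the interval $[(1-2^{-q})S,\,S]$ is computable in depth
\[
O\left(1+\frac{\min\{q,\log n\}}{\log\log n}\right).
\]
\end{restatable}

\paragraph{Exponent lengths.}
Suppose the nonzero operands of one of these operations lie in $[2^{-W},2^W]$. Then a nonzero result lies in $[2^{-W'},2^{W'}]$ with $W'=3W+\poly(n)$. (A nonzero difference is at least the lowest $1$-bit of one of its operands.) Both of our constructions start from bits and perform $O(K+\log n)$ of these operations along any path. Hence exponents of $O(K+\log n)$ bits suffice everywhere.

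\section{Multiplicative Approximation via Pipelining}\label{sec:low}

This section proves our first theorem.

\thmlow*

Put $\ell=\lceil\log\log n\rceil$, $\beta=2^\ell\ge2$, and $T=4K+\lceil(t+2)/\ell\rceil$.

\subsection{Splitting a Sum}

\begin{lemma}\label{lem:split}
Let $S$ be as in Lemma~\ref{lem:sum}. One can compute $O(T\ell)$-bit floats $a_1,\dots,a_T$, with $a_k$ computed in depth $O(k)$, such that
\[
(1-\beta^{-2k})S\le a_1+\dots+a_k\le S\qquad(0\le k\le T).
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,T$ in parallel, apply Lemma~\ref{lem:sum} with $q=2j\ell$. The $j$th application has depth $O(j)$. Let $A_k$ be the largest of the first $k$ results, let $A_0=0$, and put $a_k=A_k-A_{k-1}\ge0$. Then $a_1+\dots+a_k=A_k$ lies in the required interval. Since $S/2\le A_k\le S$ for $k\ge1$, Lemma~\ref{lem:elem} computes each difference exactly in constant depth.
\end{proof}

\subsection{The Pipeline and Its Error}

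\paragraph{Construction.}
Each gate gets a list of \emph{packets}. A packet is a float labelled with a \emph{time} in $\{0,\dots,T\}$. The number of packets and their times do not depend on the input $x$.

A gate $v$ in layer $0$ has the single packet $X_v$, with time $0$. For a gate $v$ in a later layer and $0\le r\le T$, define the \emph{batch}
\[
S_v(r)=\sum_{(u,w)\in E_v}\ \sum_{a,b}ab ,
\]
where the inner sum is over the packets $a$ of $u$ and $b$ of $w$ such that the larger of their two times is $r$. Split $S_v(r)$ by Lemma~\ref{lem:split}. For $1\le k\le T-r$, make the piece $a_k$ a packet of $v$ with time $r+k$.

\paragraph{Correctness.}
Let $Y_v(s)$ be the sum of the packets of $v$ with time at most $s$. In particular $Y_v(-1)=0$.

\begin{lemma}\label{lem:pipeline}
If $v$ is in layer $i$ and $-1\le s\le T$, then $0\le X_v-Y_v(s)\le\beta^{4i-s}X_v$.
\end{lemma}

\begin{proof}
We use induction on $i$. The claim is clear if $i=0$ or $s=-1$. Let $i\ge1$, and write $\epsilon(s)=\beta^{4(i-1)-s}$. By the definition of the batches,
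\[
Z(s):=\sum_{r=0}^sS_v(r)=\sum_{(u,w)\in E_v}Y_u(s)Y_w(s).
\]
Since $X_uX_w-Y_uY_w=(X_u-Y_u)X_w+Y_u(X_w-Y_w)$, the induction hypothesis and \eqref{eq:gate} give
\begin{equation}\label{eq:inherited}
0\le X_v-Z(s)\le2\epsilon(s)X_v\qquad(-1\le s\le T).
\end{equation}
It follows that late batches are small:
\[
S_v(r)=Z(r)-Z(r-1)\le X_v-Z(r-1)\le2\epsilon(r-1)X_v=2\beta^{1+s-r}\epsilon(s)X_v .
\]
The sum $Y_v(s)$ consists of the first $s-r$ pieces of each batch $r\le s$. Hence Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:pending}
0\le Z(s)-Y_v(s)\le\sum_{r=0}^s\beta^{-2(s-r)}S_v(r)
\le2\beta\epsilon(s)X_v\sum_{r=0}^s\beta^{-(s-r)}\le4\beta\epsilon(s)X_v .
\end{equation}
Add \eqref{eq:inherited} and \eqref{eq:pending}, and use $2+4\beta\le\beta^4$.
\end{proof}

\subsection{Circuit Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{lem:pipeline}, $Y_o(T)$ approximates $F_n(x)$ from below with relative error at most $\beta^{4K-T}\le2^{-t-2}$. Add up the packets of $o$ by Lemma~\ref{lem:sum} with $q=t+2$, and truncate the result to $t+2$ bits. Both steps err downward, and the total relative error is at most $2^{-t-2}+2^{-t-2}+2^{-t-1}=2^{-t}$.

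\emph{Depth.} Choose a constant $c$ such that Lemma~\ref{lem:split} computes $a_k$ in depth at most $ck$. Then every packet with time $s$ is available at depth $cs+1$. Indeed, batch $r$ reads only packets with time at most $r$, so by induction on the layer its $k$th piece is available at depth $cr+1+ck$. The final sum adds depth $O(1+t/\log\log n)$. The total is $O(K+t/\log\log n)$.

\emph{Size and uniformity.} Every gate has at most $T^2$ packets, each with $O(T\ell)$ significand bits, so every batch has at most $|E_v|T^4$ terms. The circuit consists of one copy of Lemma~\ref{lem:split} for each pair $(v,r)$, followed by the final sum. Packets are named by triples $(v,r,k)$, so the terms of a batch can be listed in logspace.
\end{proof}

The choice of the output gate played no role. Thus the same depth bound holds for approximating all gates of a circuit in parallel.

\section{High-Precision Approximation via Newton Iteration}\label{sec:high}

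We now derive the second theorem from the first.

\thmhigh*

\subsection{The Quadratic System}

Let $X$ be the vector of the values of all gates in all layers. By \eqref{eq:gate},
\[
X=\Phi(X),\qquad\text{where }\Phi(z)=X^0+Q(z),\quad Q(z)_v=\sum_{(u,w)\in E_v}z_uz_w .
\]
Here $X^0$ agrees with $X$ on layer $0$ and is zero elsewhere, and $E_v$ is empty on layer $0$. Let $J(z)$ be the Jacobian matrix of $Q$. Each of its entries is a sum of coordinates of $z$, so $J(z)$ is linear and monotone in $z$. Write $J=J(X)$. Then
\[
\Phi(X+e)=X+Je+Q(e),\qquad JX=2Q(X)\le2X .
\]
The matrix $J$ maps each layer to the next, so $J^{K+1}=0$. Define
\[
G=(I-J)^{-1}=\sum_{i=0}^KJ^i,\qquad H=2^{K+1}\ge4 .
\]
We have $G\ge I$ and $JG\le G$. Also $J^iX\le2^iX$ and $G^2=\sum_{i=0}^K(i+1)J^i$. Therefore
\begin{equation}\label{eq:G}
X\le GX\le HX,\qquad G\le G^2\le HG,\qquad GJG\le HG .
\end{equation}
(The bound on $GX$ is also used in~\cite{CHW26}.) Call a vector $y$ and a matrix $R$ of floats an \emph{$\epsilon$-accurate pair} if
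\[
|y-X|\le\epsilon X\qquad\text{and}\qquad|R-G|\le\epsilon G .
\]

\subsection{One Round of Refinement}

\begin{lemma}\label{lem:round}
Let $\epsilon\le1/(8H)$ be a power of two with $\log(1/\epsilon)\le\poly(n)$. From $X^0$ and an $\epsilon$-accurate pair $(y,R)$, an $(8H\epsilon)^2$-accurate pair $(y',R')$ of $O(\log(1/\epsilon))$-bit floats is computable in depth $O(\log n/\log\log n)$.
\end{lemma}

\begin{proof}
We compute $y'$ and then $R'$ as approximations to
\[
y^*=\bigl(y+R\Phi(y)\bigr)-Ry,\qquad R^*=\bigl(2R+RJ(y')R\bigr)-R^2 .
\]
Every entry of each of the four operands is a sum of polynomially many products of at most three floats. We approximate it from below by Lemma~\ref{lem:sum} with $2^{-q}=\epsilon^2$, and then subtract exactly. For the analysis write $y=X+e$ and $R=G+\Delta$. Note that $X/2\le y\le2X$ and $G/2\le R\le2G$.

\smallskip\noindent\emph{(1) The vector.}
Since $\Phi(y)-y=Q(e)-(I-J)e$ and $G(I-J)=I$,
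\[
y^*-X=RQ(e)-\Delta(I-J)e .
\]
We have $|Q(e)|\le\epsilon^2X$ and $|(I-J)e|\le3\epsilon X$. So $|y^*-X|\le5\epsilon^2GX\le5H\epsilon^2X$. By \eqref{eq:G} and $\Phi(y)\le4X$, both operands of $y^*$ lie between $X/4$ and $9HX$. Approximating them changes their difference by at most $9H\epsilon^2X$. Hence $e'=y'-X$ satisfies
\[
|e'|\le14H\epsilon^2X .
\]
In particular $0\le y'\le2X$.

\smallskip\noindent\emph{(2) The matrix.}
We have $J(y')=J+J(e')$ and $R(I-J)R=G+2\Delta+\Delta(I-J)\Delta$. Thus
\[
R^*-G=RJ(e')R-\Delta(I-J)\Delta .
\]
Using $|J(e')|\le14H\epsilon^2J$ and \eqref{eq:G},
\[
|R^*-G|\le56H\epsilon^2\,GJG+\epsilon^2(G^2+GJG)\le(56H^2+2H)\epsilon^2G .
\]
By \eqref{eq:G} and $0\le J(y')\le2J$, both operands of $R^*$ lie between $G/4$ and $9HG$. Approximating them adds an error of at most $9H\epsilon^2G$. Hence
\[
|R'-G|\le(56H^2+11H)\epsilon^2G\le(8H\epsilon)^2G .
\]

\smallskip\noindent\emph{(3) The subtractions.}
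The error bounds show that $y'$ and $R'$ are nonnegative. In each entry, the two approximated operands are either both zero or within a factor $72H\le\epsilon^{-2}$ of each other. So Lemma~\ref{lem:elem} subtracts them exactly in constant depth, and the result has $O(\log(1/\epsilon))$ bits. The depth is dominated by two successive uses of Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Initialization and Circuit Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Put $\epsilon_j=2^{-2K-8-2^jK}$. Then $\epsilon_j\le1/(8H)$ and $\epsilon_{j+1}=(8H\epsilon_j)^2$.

The entries of $J$ are sums of gate values, and $G$ is obtained from $I$ by $K$ applications of the map $A\mapsto I+JA$. So all entries of $X$ and $G$ are computed by a $\Logspace$-uniform positive semi-unbounded arithmetic circuit of polynomial size and depth $O(K)$. Theorem~\ref{thm:low}, with accuracy parameter $3K+8$, gives an $\epsilon_0$-accurate pair in depth $O(K)$.

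Let $r\ge0$ be the least integer with $2^rK\ge t$. Then $r=O(\log(2+t/K))=O(\log n)$. Apply Lemma~\ref{lem:round} $r$ times. The resulting pair is $\epsilon_r$-accurate with $\epsilon_r\le2^{-t-3}$, so
\[
(1-2^{-t-2})F_n(x)\le y_o-2^{-t-3}y_o\le F_n(x).
\]
Compute the middle term and truncate it to $t+2$ bits, using Lemma~\ref{lem:elem}. The output is at most $F_n(x)$ and has relative error at most $2^{-t-2}+2^{-t-1}<2^{-t}$.

The total depth is $O(K+r\log n/\log\log n)$. All significands have $O(K+t)$ bits. Each round consists of polynomially many copies of the circuits of Lemmas~\ref{lem:elem} and~\ref{lem:sum}, and their terms can be listed in logspace from the lists $E_v$. So the family has polynomial size and is $\Logspace$-uniform.
\end{proof}

\section{Proofs of the Numerical Lemmas}\label{sec:numerical}

We use the following textbook facts about integers of polynomial length~\cite{CSV84,Vol99}. Addition, subtraction, comparison, locating the first or last $1$, and shifting by polynomially many places are computable in constant depth. The sum of polynomially many integers has $\Logspace$-uniform threshold circuits of constant depth and polynomial size. We also use one published theorem on counting the ones in a string.

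\begin{theorem}[{Cheng and Wang \cite[Theorem~14]{CW24}}]\label{thm:cw}
For integers $N\ge4$ and $0\le a<b\le N$, there is an $\AC$ circuit on $N$ bits that outputs $0$ on strings with at most $a$ ones and $1$ on strings with at least $b$ ones. It has size $\poly(N)$ and depth
\[
O\left(1+\frac{\log(b/(b-a))}{\log\log N}\right),
\]
and it can be constructed from $(1^N,a,b)$ in space $O(\log N)$.
\end{theorem}

With $b=a+1$ and the input padded to length at least $n$, this simulates a threshold gate. Hence polynomially many integers can be added exactly in depth $O(\log n/\log\log n)$.

\lemelem*

\begin{proof}
Two floats are compared by the position of the leading $1$ and then by their aligned significands. Comparing all pairs gives a maximum. Multiplication by $2^{-q}$ changes only the exponent, and truncation is a shift. For the difference with $B\ne0$, all $1$-bits of $A$ and $B$ lie in a window of $p+\rho$ consecutive positions. Shift both numbers into this window and subtract.
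\end{proof}

\lemsum*

The proof follows that of the summation lemma \cite[Lemma~2.8]{CHW26}, except that we first expand the products into bits. This avoids multiplication circuits.

\begin{proof}
Write each float as a sum over the bits of its significand, and multiply out. This gives
\[
S=\sum_{j=1}^m b_j2^{e_j},\qquad m\le\poly(n),
\]
where each $b_j$ is an AND of at most three input bits, and each $e_j$ is a sum of at most three exponents and a fixed offset. If every $b_j$ is zero, output $0$. Otherwise let $e=\max\{e_j:b_j=1\}$, so that $S\ge2^e$. Put $\delta=2^{-q-2}$ and $g=q+2+\lceil\log m\rceil$.

Discard the terms with $e_j<e-g$. Their total is at most $m2^{e-g}\le\delta S$. What remains is $2^{e-g}C$, where $C=\sum_jc_j\ge1$ and the integers $0\le c_j\le2^g$ are computable in constant depth. It suffices to find an integer $a$ with $(1-\delta)C\le a\le C$. We then output $2^{e-g}a$ truncated to $q+2$ bits, which has relative error at most $\delta+\delta+2\delta=2^{-q}$.

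If $q>\log n$, compute $a=C$ exactly in depth $O(\log n/\log\log n)$.

If $q\le\log n$, then $2^g\le\poly(n)$. Write the $c_j$ in unary and pad with zeros, obtaining a string of length $N=n+2m2^g$ with exactly $C$ ones. For every $a=1,\dots,m2^g$ in parallel, run the circuit of Theorem~\ref{thm:cw} with $b=\lceil(1+\delta)a\rceil$. Since $b/(b-a)\le1+1/\delta$, the depth is $O(1+q/\log\log n)$. Select the least $a$ whose circuit outputs $0$. The circuit for $a=C$ outputs $0$, so the selected $a$ is at most $C$. Its output $0$ also forces $C\le b-1<(1+\delta)a$, so $a\ge(1-\delta)C$.
\end{proof}

\end{document}
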